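\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\EE{{\mathcal E}}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sC{{\mathcal C}}
\def\sJ{{\mathcal J}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\Lip{{\rm Lip}_c}

\begin{document}
\title[Green function estimates in fat open sets]{Sharp Green function estimates in fat open sets for Dirichlet forms degenerate at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp two-sided Green function estimates for symmetric jump processes in an open set $D\subset\R^d$ whose jump kernels may vanish at $\partial D$. The set only has to satisfy the interior corkscrew condition, the jump kernel is only measurable, and the killing potential is any Borel function between zero and the critical size. Earlier estimates for such kernels require a half-space or a $C^{1,1}$ set, regular coefficients, and a potential with exact boundary asymptotics. Our estimate is a single formula in terms of survival probabilities. It yields the three regimes found by Kim, Song and Vondra\v{c}ek in the half-space, without their regularity assumption, and the same three regimes in the complement of a subspace of any codimension. For their four-parameter family of kernels we also obtain sharp heat kernel estimates in the same generality.
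\end{abstract}
\maketitle

\section{Introduction and main results}

The boundary behavior of a jump process whose kernel is comparable to $|x-y|^{-d-\alpha}$ is well understood even in rough open sets. Jakubowski \cite{Jak} estimated the Green function of the killed stable process in Lipschitz domains. Following work of Varopoulos \cite{Var} on diffusions, Bogdan, Grzywny and Ryznar \cite{BGR} showed that in fat sets its heat kernel is comparable to the free kernel times two survival probabilities. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV0} extended this factorization to critical killing potentials.

Less is known for kernels $J(x,y)=\sB(x,y)|x-y|^{-d-\alpha}$ in which $\sB$ tends to zero at the boundary. Their general study was begun by Kim, Song and Vondra\v{c}ek in \cite{KSV1}. In \cite[Theorem 1.1]{KSV2} the same authors proved sharp Green function estimates in the half-space $\R^d_+$ and discovered that these take three different forms. They assumed that $\sB$ is invariant under dilations and horizontal translations, that it satisfies a H\"older condition at the diagonal when $\alpha\ge1$, and that the killing potential is a constant multiple of $x_d^{-\alpha}$. The case without a potential is treated in \cite{KSV3}. Heat kernel estimates in the half-space were obtained in \cite{CKSV1}, where a restriction on the dimension in \cite{KSV2} was also removed.

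To our knowledge, the most general results so far are the Green function estimates of \cite{CKSV2} and the heat kernel estimates of \cite{CKSV3}. For killed processes, both need a bounded $C^{1,1}$ set, the H\"older condition, a quantitative approximation of $\sB$ by a half-space kernel, and an asymptotic expansion of the potential. Lipschitz sets are covered in \cite{CKSV3} for the conservative process only. The recent work \cite{CKSV4} on kernels that blow up at the boundary has hypotheses of a similar kind. In these papers the hypotheses serve to make powers of the distance to the boundary into barriers. The purpose of this paper is to obtain sharp estimates without barriers, and so without any of these hypotheses.

Let $d\ge 1$ and $\alpha\in(0,2)$, and let $D$ be a non-empty proper open subset of $\R^d$. Put $\delta(x):={\rm dist}(x,D^c)$ and $R_0:={\rm diam}\,D\in(0,\infty]$. Radii and times are always finite. The following three assumptions are in force throughout.

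\medskip\noindent
\textbf{(H1)} $D$ is fat: there is $\eta\in(0,1)$ such that, for all $x\in D$ and $0<r\le R_0$, the set $D\cap B(x,r)$ contains a ball $B(A_r(x),\eta r)$.

\medskip\noindent
\textbf{(H2)} $J$ is a symmetric Borel function on $D\times D$ and
$$
J(x,y)\asymp\frac1{|x-y|^{d+\alpha}}\,\Psi\Big(\frac{\delta(x)}{|x-y|},\frac{\delta(y)}{|x-y|}\Big).
$$
Here $\Psi:(0,\infty)^2\to(0,1]$ is Borel, symmetric and non-decreasing in each variable, with $\Psi(1,1)=1$, $\Psi(a,b)=\Psi(a\wedge1,b\wedge1)$ and $\Psi(2a,b)\le C\Psi(a,b)$. We write $\psi(a):=\Psi(a,1)$.

\medskip\noindent
\textbf{(H3)} $\kappa$ is a Borel function on $D$ with $0\le\kappa\le C\delta^{-\alpha}$.

\medskip
The kernels of \cite{KSV2} satisfy \textbf{(H2)} with
\begin{equation}\label{e:four}
\Psi(a,b)\asymp a^{\beta_1}b^{\beta_2}\log^{\beta_3}(1+b/a)\,\log^{\beta_4}(1+1/b),\qquad 0<a\le b\le1,
\end{equation}
where $\beta_i\ge0$, $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$. So do the more general kernels of \cite{CKSV2,CKSV3}, for which $\Psi(a,b)\asymp\Phi_1(a)\Phi_2(b)\ell(a/b)$.

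Let $Y$ be the Hunt process associated with the closure in $L^2(D)$ of the form
$$
\EE(u,v):=\frac12\int_D\int_D(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\int_Duv\kappa\,dx,\quad u,v\in C_c^\infty(D).
$$
It can be started at every point of $D$, see Section \ref{s:exist}. We denote its lifetime by $\zeta$, its heat kernel by $p(t,x,y)$ and its Green function by $G(x,y)=\int_0^\infty p(t,x,y)\,dt$. The survival probability at scale $r$ is
$$
H_x(r):=\P_x(\zeta>r^\alpha).
$$
For statements about $G$ we need a transience assumption.

\medskip\noindent
\textbf{(T)} $d>\alpha$ and, if $D$ is bounded, the bottom $\lambda_1$ of the spectrum of $\EE$ is positive.

\medskip\noindent
For bounded $D$, constants in estimates of $G$ may depend on a lower bound for $\lambda_1R_0^\alpha$. Such a bound is automatic for a critical potential $\kappa\asymp\delta^{-\alpha}$. Here is our main result.

\begin{thm}\label{t:Green}
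Assume \textbf{(H1)}--\textbf{(H3)} and \textbf{(T)}. For all distinct $x,y\in D$, with $r=|x-y|$,
\begin{equation}\label{e:Green}
G(x,y)\asymp\frac1{r^{d+\alpha}}\int_0^r\!\!\int_0^rH_x(s)H_y(t)\,\Psi\Big(\frac{\delta(x)+s}r,\frac{\delta(y)+t}r\Big)(st)^{\alpha-1}\,ds\,dt .
\end{equation}
\end{thm}

In this generality $H_x(r)$ cannot be replaced by a power of $\delta(x)/r$. This is already so for the killed stable process in a cone, see \cite{BGR}. For the kernels \eqref{e:four} one of the two integrations can be carried out.

\begin{corollary}\label{c:single}
Assume in addition \eqref{e:four}, and put $b:=\frac{\delta(x)\vee\delta(y)}{r}\wedge\frac12$. Then
\begin{equation}\label{e:single}
G(x,y)\asymp r^{\alpha-d}\int_b^1H_x(tr)H_y(tr)\,t^{2\alpha+\beta_1+\beta_2-1}\log^{\beta_4}(1+1/t)\,dt .
\end{equation}
If $\beta_1\le\beta_2$, then $G(x,y)\asymp r^{\alpha-d}H_x(r)H_y(r)$.
\end{corollary}

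Thus, when $\beta_1\le\beta_2$, no fat set and no admissible potential produces anomalous behavior.

We next turn to explicit estimates. Let $1\le n\le d$. We call $D$ a \emph{model set of codimension $n$} if $D=\R^{d-n}\times(\R^n\setminus\{0\})$, or if $n=1$ and $D=\R^d_+$. We call $J$ \emph{invariant} if $J(x,y)|x-y|^{d+\alpha}$ is unchanged by dilations, by translations along $\R^{d-n}$, and by the orthogonal maps of $\R^n$ that preserve $D$. With $\mathbf e_d=(0,\dots,0,1)$, set
$$
\Lambda(q):=\int_{\{y\in D:\,\delta(y)<1\}}\big(1-\delta(y)^q\big)\big(\delta(y)^{\alpha-n-q}-1\big)J(\mathbf e_d,y)\,dy .
$$

\begin{thm}\label{t:model}
Let $d>\alpha$, let $D$ be a model set of codimension $n$, and let $J$ be invariant and satisfy \textbf{(H2)} and \eqref{e:four}. Then $\Lambda$ is an increasing bijection of $[(\alpha-n)_+,\alpha+\beta_1)$ onto $[0,\infty)$. If $q>0$ lies in this interval and $\kappa=\Lambda(q)\delta^{-\alpha}$, then $H_x(s)\asymp(1\wedge\delta(x)/s)^q$. Moreover, with $r,b$ as above and $q_*:=\alpha+\frac12(\beta_1+\beta_2)$,
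$$
G(x,y)\asymp\frac1{r^{d-\alpha}}\Big(\frac{\delta(x)}r\wedge1\Big)^q\Big(\frac{\delta(y)}r\wedge1\Big)^q\times
\begin{cases}
1,&q<q_*,\\
\log^{\beta_4+1}(1+1/b),&q=q_*,\\
b^{-2(q-q_*)}\log^{\beta_4}(1+1/b),&q>q_*.
\end{cases}
$$
\end{thm}

For $D=\R^d_+$, the number $\Lambda(q)$ is the constant $C(\alpha,q,\sB)$ of \cite{KSV2}. So Theorem \ref{t:model} contains the estimates of \cite[Theorem 1.1]{KSV2}, and shows that the H\"older condition \textbf{(A2)} of \cite{KSV2,CKSV1} is not needed for them.

The method also gives the heat kernel, under one more condition on $\Psi$.

\medskip\noindent
\textbf{(H4)} There is $\gamma\in[0,\alpha)$ such that, for $0<\lambda\le1$ and $0<a\le b\le1$,
$$
C^{-1}\lambda^\gamma\psi(\lambda)\Psi(a,b)\le\Psi(\lambda a,b)\le C\psi(\lambda)\Psi(a,b).
$$

\noindent
Every $\Psi$ in \eqref{e:four} satisfies \textbf{(H4)}, because $\log(1+t)\le\log(1+st)\le C\log(1+s)\log(1+t)$ for $s,t\ge1$. Define
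$$
K_r(x,y):=\frac{r^\alpha}{(r+|x-y|)^{d+\alpha}}\,\Psi\Big(\frac{r+\delta(x)}{r+|x-y|},\frac{r+\delta(y)}{r+|x-y|}\Big).
$$

\begin{thm}\label{t:heat}
Assume \textbf{(H1)}--\textbf{(H4)}. For all $x,y\in D$ and $0<r\le R_0$,
\begin{equation}\label{e:heat}
p(r^\alpha,x,y)\asymp H_x(r)H_y(r)\int_DK_r(x,z)K_r(z,y)\,dz .
\end{equation}
If $D$ is bounded and $\varphi$ is the ground state of $\EE$, then $H_x(r)\asymp\varphi(x)/\varphi(A_r(x))$.
\end{thm}

The integral in \eqref{e:heat} is reduced to explicit one-dimensional integrals in \eqref{e:explicit}. That two jumps can contribute to the heat kernel was shown in \cite{CKSV1,CKSV3}. The last assertion of Theorem \ref{t:heat} expresses \eqref{e:single} through one function on $D$, in the spirit of \cite{Jak}.

Some parts of the earlier work are not superseded. The identification of $H_x$ as a power in $C^{1,1}$ sets still rests on the barriers of \cite{CKSV2}. Condition \textbf{(H4)}, which is not needed for Theorem \ref{t:Green}, excludes some oscillating functions $\Phi_1$ admitted in \cite{CKSV3}. We do not discuss the boundary Harnack principle, the continuity of $G$, or Green functions for $d=1\le\alpha$.

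The paper is organized as follows. Section \ref{s:exist} contains the a priori and interior bounds, obtained by standard methods. Section \ref{s:surv} contains the main new step. We show that the probability of surviving at scale $r$ is bounded by a multiple of the probability of reaching a fixed interior ball at that scale. The proof compares the two probabilities at scales $r$ and $4r$ and absorbs the error. It is related to the box method of Bass and Burdzy \cite{BB}, and it takes the place of the barriers.

In Section \ref{s:prel} we deduce a Green function bound with one boundary factor, and two-sided estimates of Green potentials of increasing functions of $\delta$. Section \ref{s:proof} contains the proofs of Theorem \ref{t:Green}, Corollary \ref{c:single} and Theorem \ref{t:model}. The plan of first obtaining one boundary factor, and then isolating the jump from a neighborhood of $x$ to a neighborhood of $y$, is taken from \cite{KSV2}. Theorem \ref{t:heat} is proved in Section \ref{s:heat}.

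Examples of sets satisfying \textbf{(H1)} are bounded Lipschitz open sets, bounded John domains, regions above Lipschitz graphs, and the interior and exterior of the von Koch snowflake. Neither connectedness nor an exterior condition is required. Hypotheses \textbf{(H2)}, \textbf{(H3)} and \textbf{(T)} are preserved when $J$ and $\kappa$ are multiplied by measurable functions bounded between positive constants, symmetric in the case of $J$.

\medskip
\textbf{Notation:} The letters $c,C$ denote positive constants that may change from line to line. Unless indicated otherwise, they depend only on $d$, $\alpha$ and the constants in the hypotheses in force. We write $f\asymp g$ if $cg\le f\le Cg$. The compactly supported Lipschitz functions on $A$ are denoted by $\Lip(A)$. Functions vanish at the cemetery, and $\tau_U:=\inf\{t\ge0:Y_t\notin U\cap D\}\le\zeta$. A positive function $f$ is \emph{doubling} if $f(2s)\le Cf(s)$. ``By scaling'' refers to replacing $(D,J,\kappa)$ by $(r^{-1}D,\,r^{d+\alpha}J(r\cdot,r\cdot),\,r^\alpha\kappa(r\cdot))$, which preserves the hypotheses and their constants.

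\section{Existence of the Green function and interior estimates}\label{s:exist}

\subsection{Geometry}
For $x\in D$ and $r\le R_0$ let
$$
W_r(x):=\{z\in D\cap B(x,r):\delta(z)\ge\eta r/2\}.
$$
By \textbf{(H1)}, $|W_r(x)|\asymp r^d$.

Put $L:=10/\eta$ and $r_0:=R_0/L$. For $r\le r_0$, choose a point $z_0$ with $|z_0-A_{Lr}(x)|=8r$ and $|z_0-x|\ge8r$. Then $B(z_0,2r)\subset D\cap B(x,Lr)$. Let $F_r(x):=\overline{B(z_0,r)}$ and $F^*_r(x):=B(z_0,3r/2)$. We have $\delta\ge r$ on $F_r(x)$, and
\begin{equation}\label{e:F}
6r<|z-x|<Lr,\qquad\delta(z)\asymp\delta(x)+r,\qquad z\in F_r^*(x).
\end{equation}
In particular, the balls $F^*_{2^{-j}r}(x)$, $j\ge0$, have bounded overlap.

\begin{lemma}\label{l:layer}
Let $z\in D$, $r\le R_0$ and $a\in(0,1)$. The set $E:=\{w\in D\cap B(z,r):\delta(w)<ar\}$ satisfies $|E|\le Cr^d/\log(1/a)$.
\end{lemma}
\begin{proof}
For $s\in[ar,r]$ and $w\in E$, the set $W_s(w)$ lies in $N_s:=\{v\in B(z,2r):\eta s/2\le\delta(v)<2s\}$. By Fubini's theorem, $cs^d|E|\le\int_E|W_s(w)|\,dw\le Cs^d|N_s|$. The sets $N_s$ with $s=(\eta/4)^jr$ are disjoint, and at least $c\log(1/a)$ of these $s$ lie in $[ar,r]$. Sum over them.
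\end{proof}

\subsection{Upper bounds}
We use the following result from \cite[Subsection 3.1 and Proposition 3.2]{KSV1}; see also \cite[Section 2]{KSV2}. Suppose that \textbf{(H3)} holds and that $J(x,y)|x-y|^{d+\alpha}$ is symmetric, bounded, and bounded away from zero on each set $\{\delta(x)\wedge\delta(y)\ge a|x-y|\}$, $a>0$. Then $Y$ can be started at every point of $D$. Its part in a relatively compact $C^{1,1}$ open subset has a symmetric transition density, which is bounded for each $t$ and continuous in each space variable.

These conditions follow from \textbf{(H2)} and \textbf{(H3)}. Exhausting $D$, we obtain a symmetric density $p(t,x,y)$ of $Y$. It is lower semicontinuous in $x$ and in $y$, and satisfies the Chapman--Kolmogorov equation everywhere. In particular, a continuous upper bound for $p(t,\cdot,\cdot)$ that holds a.e.\ holds everywhere. By the strong Markov property, for a stopping time $T$ and $0<\eps<t$,
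\begin{equation}\label{e:SM}
p(t,x,y)=\E_x[p(t-T,Y_T,y);T\le t-\eps]+\E_x[p(\eps,Y_{t-\eps},y);T>t-\eps].
\end{equation}
We also use the L\'evy system formula: if $U$ is open, $x\in U$, and $f(s,z)\ge0$ vanishes for $z$ in a neighborhood of $\overline U$, then
\begin{equation}\label{e:LS}
\E_xf(\tau_U,Y_{\tau_U})=\E_x\int_0^{\tau_U}\!\!\int_Df(s,z)J(Y_s,z)\,dz\,ds .
\end{equation}

Let $\overline\EE$ be the closure in $L^2(\overline D,\1_Ddx)$ of the jump part of $\EE$, defined on $\Lip(\overline D)$. It is a regular Dirichlet form. Let $\overline Y$ and $\overline P_t$ be its process and semigroup. Since $\sup_x\int_D(1\wedge|x-y|^2)J(x,y)\,dy<\infty$ and volumes grow at most polynomially, $\overline Y$ is conservative \cite[Theorem 1.3]{GHM}. For quasi-every starting point, $Y$ is obtained by killing $\overline Y$ on leaving $D$ and at rate $\kappa$ \cite[Theorems 4.4.3, 6.1.1 and 6.1.2]{FOT}.

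Let $\EE^{(\rho)}$ be the form $\overline\EE$ with $J$ replaced by $J\1_{\{|x-y|\le\rho\}}$, and let $P^{(\rho)}_t$ be its semigroup. Let $\sJ$ be the bounded operator with kernel $J\1_{\{|x-y|>\rho\}}$. Then $\overline\EE(u,u)=\EE^{(\rho)}(u,u)+\int u^2\sJ1-\int u\sJ u$. Therefore
\begin{equation}\label{e:Duhamel}
\overline P_t=Q_t+\int_0^tQ_s\sJ\overline P_{t-s}\,ds,\qquad0\le Q_t\le P_t^{(\rho)},
\end{equation}
where $Q_t$ is the semigroup of $\EE^{(\rho)}$ with the bounded killing potential $\sJ1$. The next lemma is an instance of the truncation method of \cite{CKS,BGK}.

\begin{lemma}\label{l:apriori}
{\rm(a)} If $\rho\le R_0$ and $t\le\rho^\alpha$, then $P_t^{(\rho)}$ has a kernel satisfying
$$
p^{(\rho)}(t,x,y)\le Ct^{-d/\alpha}\big(t/(e\rho^\alpha)\big)^{|x-y|/(3\rho)}\quad\text{a.e.}
$$
{\rm(b)} $p(t,x,y)\le C\big(t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}\big)$ for all $t\le R_0^\alpha$ and $x,y\in D$.

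\noindent{\rm(c)} For all $x\in D$, $r\le R_0$ and $t>0$,
$$
\P_x(\tau_{B(x,r)}\le t,\ \tau_{B(x,r)}<\zeta)\le Ctr^{-\alpha}.
$$
If $r\le\delta(x)/2$, then also $\P_x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha}$.
\end{lemma}
\begin{proof}
(a) For $u\in\Lip(\overline D)$ and $r\le\rho/2$, let $S_ru(x)$ be the mean of $u$ over $W_r(x)$. On $W_r(x)\times W_{r/2}(x)$ we have $J\ge cr^{-d-\alpha}$. Hence
$$
|S_ru(x)-S_{r/2}u(x)|^2\le Cr^{\alpha-d}\iint_{\{|z-x|<r,\ |z-w|\le\rho\}}(u(z)-u(w))^2J(z,w)\,dz\,dw,
$$
and so $\|S_ru-S_{r/2}u\|_2\le Cr^{\alpha/2}\EE^{(\rho)}(u,u)^{1/2}$. Moreover, $\|S_ru\|_2\le Cr^{-d/2}\|u\|_1$, and $S_ru\to u$ in $L^2$ as $r\to0$. Summing over dyadic scales gives
$$
\|u\|_2^2\le Cr^\alpha\big(\EE^{(\rho)}(u,u)+\rho^{-\alpha}\|u\|_2^2\big)+Cr^{-d}\|u\|_1^2 .
$$
This is trivially true for $r>\rho/2$ as well. Optimizing in $r$, we get the Nash inequality
$$
\|u\|_2^{2+2\alpha/d}\le C\big(\EE^{(\rho)}(u,u)+\rho^{-\alpha}\|u\|_2^2\big)\|u\|_1^{2\alpha/d}.
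$$
By \cite[Theorem 3.25]{CKS}, it implies that for $t\le\rho^\alpha$ and $\xi\in\Lip(\overline D)$,
$$
p^{(\rho)}(t,x,y)\le Ct^{-d/\alpha}\exp\Big(-|\xi(x)-\xi(y)|+Ct\sup_z\int_{|w-z|\le\rho}\big(e^{|\xi(w)-\xi(z)|}-1\big)^2J(z,w)\,dw\Big).
$$
Take $\xi=\lambda(|x-y|-|\cdot-x|)_+$. The supremum is at most $C\lambda^2e^{2\lambda\rho}\rho^{2-\alpha}\le Ce^{3\lambda\rho}\rho^{-\alpha}$. The choice $e^{3\lambda\rho}=e\rho^\alpha/t$ gives (a).

(b) By \eqref{e:Duhamel}, $\overline P_t$ has a kernel bounded by $p^{(\rho)}(t,x,y)+Ct\rho^{-d-\alpha}$. The choice $\rho=t^{1/\alpha}$ gives the first bound. The choice $\rho=|x-y|/(3+3d/\alpha)$ gives the second when $t\le\rho^\alpha$, and otherwise the second follows from the first. Thus (b) holds a.e.\ for the kernel of $\overline P_t$, and so everywhere for $p$.

(c) We may assume $2t<r^\alpha$. By the bound just proved, conservativeness, quasi-continuity and right-continuity of paths, $\P_z(|\overline Y_s-z|\ge r/2)\le Ctr^{-\alpha}$ for all $s\le2t$ and all $z$ outside a properly exceptional set. If $\overline Y$ leaves $B(x,r)$ by time $t$, then $\overline Y_{2t}$ is at distance at least $r/2$ from $x$ or from the exit point. By the strong Markov property this has probability at most $Ctr^{-\alpha}$. If $r\le\delta(x)/2$, then in addition $\kappa\le Cr^{-\alpha}$ on $B(x,r)$. This proves both claims for a.e.\ $x$.

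For arbitrary $x$, apply the Markov property at a time $s$ on the event $\{s<\tau_{B(x,r/2)}\}$. The law of $Y_s$ is absolutely continuous, so the claims with radius $r/2$ apply at $Y_s$. Let $s\downarrow0$.
\end{proof}

By (c) we can fix $c_0\in(0,1-2^{-\alpha})$ such that
\begin{equation}\label{e:stay}
\P_z(\tau_{B(z,\rho)}>c_0\rho^\alpha)\ge1/2,\qquad z\in D,\ \rho\le\delta(z)/2 .
\end{equation}

\begin{prop}\label{p:exist}
Assume \textbf{(T)}. Then $G(x,y)\le C|x-y|^{\alpha-d}$ on $D\times D$. If $U\subset D$ is open, $x\in U$ and $y\in D\setminus\overline U$, then $G(x,y)=\E_xG(Y_{\tau_U},y)$.
\end{prop}
\begin{proof}
Integrate Lemma \ref{l:apriori}(b) over $t\le R_0^\alpha$. If $D$ is bounded and $t>R_0^\alpha$, use
$$
p(t,x,y)\le e^{-\lambda_1(t-R_0^\alpha)}\|p(R_0^\alpha/2,x,\cdot)\|_2\|p(R_0^\alpha/2,y,\cdot)\|_2\le CR_0^{-d}e^{-\lambda_1(t-R_0^\alpha)}.
$$
For the second claim, take $T=\tau_U$ in \eqref{e:SM}. The last term there is at most $C\eps\,{\rm dist}(y,U)^{-d-\alpha}$. Let $\eps\downarrow0$ and integrate in $t$.
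\end{proof}

\subsection{Lower bound}
Since $\Psi$ is monotone and doubling, there is $N>0$ such that
\begin{equation}\label{e:K}
K_r(x',y)\le C(1+|x-x'|/r)^NK_r(x,y),\qquad K_r(x,y)\ge cr^{-d}(1+|x-y|/r)^{-N}.
\end{equation}

\begin{lemma}\label{l:interior}
Let $a\in(0,1)$. If $\delta(z)\wedge\delta(w)\ge ar$ and $ar^\alpha\le t\le r^\alpha/a$, then $p(t,z,w)\ge c(a)K_r(z,w)$.
\end{lemma}
\begin{proof}
Constants in this proof depend on $a$. Let $\rho=ar/20$, and choose $k=k(a)\ge2$ so that $s:=t/k\le c_0\rho^\alpha$. Suppose that $\delta(z')\wedge\delta(w')\ge2\rho$ and $|z'-w'|\ge3\rho$. Then $J\ge cr^{-\alpha}K_r(z',w')$ on $B(z',\rho)\times B(w',\rho)$. By \eqref{e:SM}, \eqref{e:LS}, symmetry, and \eqref{e:stay} at both $z'$ and $w'$,
$$
p(s,z',w')\ge\E_{z'}\int_0^{s\wedge\tau_{B(z',\rho)}}\!\!\int_{B(w',\rho)}J(Y_u,v)\,p(s-u,v,w')\,dv\,du\ge cK_r(z',w').
$$
Now write $p(t,z,w)$ by the Chapman--Kolmogorov equation with intermediate points $z_1,\dots,z_{k-1}$. Restrict each $z_i$ to the points of $B(z,12\rho)$ at distance at least $3\rho$ from its predecessor and from $w$. This leaves at least half the volume of that ball. By \eqref{e:K}, each of the first $k-1$ factors is at least $cr^{-d}$, and the last is at least $cK_r(z,w)$.
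\end{proof}

\section{Decay of the survival probability}\label{s:surv}

For a given starting point $x\in D$ we write
$$
\tau_r:=\tau_{B(x,r)},\qquad T_r:=\tau_r\wedge r^\alpha,\qquad\sigma_r:=\inf\{t\ge0:Y_t\in F_r(x)\}.
$$
Only \textbf{(H1)}--\textbf{(H3)} are used in this section.

\begin{prop}\label{p:key}
For all $x\in D$ and $0<r\le r_0$,
\begin{gather}
\P_x(\sigma_r<T_{Lr})\ge cH_x(r),\label{e:hit}\\
\P_x(\tau_r<\zeta)\le\P_x(T_r<\zeta)\le CH_x(r),\label{e:exit}\\
\E_x\int_0^{\tau_r}\psi(\delta(Y_t)/r)\,dt\le Cr^\alpha H_x(r).\label{e:occ}
\end{gather}
For all $x\in D$, $0<r\le R_0$ and $a\in(0,1)$,
\begin{gather}
H_x(r/2)\le CH_x(r),\qquad\text{and}\qquad H_x(r)\ge c\ \text{ if }r\le\delta(x),\label{e:doubling}\\
p(r^\alpha/2,x,w)\ge c(a)H_x(r)K_r(x,w)\quad\text{if }\delta(w)\ge ar.\label{e:halflower}
\end{gather}
\end{prop}
\begin{proof}
Fix $x$, write $F_r=F_r(x)$, and put
$$
h(r):=\P_x(T_r<\zeta)\quad(r>0),\qquad m(r):=\P_x(\sigma_r<T_{Lr})\quad(r\le r_0).
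$$
The function $h$ is non-increasing and $H_x\le h$. Steps 1--3 prove that $h\le Cm$.

\smallskip
\emph{Step 1: visits to the interior.} We claim that for $a\in(0,1]$ and $r\le r_0$,
\begin{equation}\label{e:step1}
\P_x\big(\delta(Y_t)\ge ar\text{ for some }t<T_{Lr/2}\big)\le C(a)\,m(r).
\end{equation}
Let $S$ be the entrance time of $\{\delta\ge ar\}$ and let $\rho=ar/8$. On $\{S<T_{Lr/2}\}$, the point $z=Y_S$ lies in $B(x,Lr/2)$ and $\delta(z)\ge ar$. The set $F_r\setminus B(z,2\rho)$ has measure at least $|F_r|/2$, and $J\ge c(a)r^{-d-\alpha}$ between $B(z,\rho)$ and this set. By \eqref{e:LS} and \eqref{e:stay},
$$
\P_z\big(\tau_{B(z,\rho)}\le c_0\rho^\alpha,\ Y_{\tau_{B(z,\rho)}}\in F_r\big)\ge c(a).
$$
If this event occurs after time $S$, then $\sigma_r<T_{Lr}$, because $B(z,\rho)\cup F_r\subset B(x,Lr)$ and $(Lr/2)^\alpha+c_0\rho^\alpha<(Lr)^\alpha$. The strong Markov property gives \eqref{e:step1}.

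Taking $a=1/2$ and then $a=1$, we obtain a constant $M$ such that, for $r\le r_0$,
\begin{equation}\label{e:m}
m(r/2)\le Mm(r),\qquad\text{and}\qquad m(r)\ge1/M\ \text{ if }r\le\delta(x).
\end{equation}
In particular $m>0$.

\smallskip
\emph{Step 2: long jumps.} For $r\le r_0$ and $w\in D\cap B(x,r)$, \textbf{(H2)} and \eqref{e:F} give
\begin{equation}\label{e:long}
\int_{D\setminus B(x,2r)}J(w,z)\,dz\le Cr^{-\alpha}\psi(\delta(w)/r)\le C\int_{F_r}J(w,z)\,dz .
\end{equation}
Hence, by \eqref{e:LS},
\begin{equation}\label{e:step2}
\P_x\big(Y_{T_r}\in D\setminus B(x,2r)\big)\le C\,\P_x(Y_{T_r}\in F_r)\le Cm(r).
\end{equation}

\smallskip
\emph{Step 3: absorption.} Let $4r\le r_0$, $a\in(0,1)$, $0<\theta<1\wedge(4^\alpha-1)$ and $u=\theta r^\alpha$. Suppose that $T_{4r}<\zeta$. Then $T_r<\zeta$. Put $z=Y_{T_r}$. Either the event in \eqref{e:step2} occurs, or $z\in D\cap B(x,2r)$. In the latter case consider the path after time $T_r$. It cannot die within time $u$ without first leaving $B(z,r)$, since $B(z,r)\subset B(x,3r)$ and $T_r+u<(4r)^\alpha$ would then force $T_{4r}=\zeta$. So it does one of the following:
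\begin{itemize}
\item[(i)] it leaves $B(z,r)$ alive within time $u$;
\item[(ii)] it stays in $D\cap B(z,r)$ up to time $u$, and is then in $\{\delta<ar\}$;
\item[(iii)] it stays in $D\cap B(z,r)$ up to time $u$, and is then in $\{\delta\ge ar\}$.
\end{itemize}
Given the path up to $T_r$, case (i) has probability at most $C\theta$ by Lemma \ref{l:apriori}(c). Case (ii) has conditional probability at most $C\theta^{-d/\alpha}/\log(1/a)$ by Lemmas \ref{l:apriori}(b) and \ref{l:layer}. In case (iii) we have $T_r+u<T_{4r}\le T_{Lr/2}$, so the event in \eqref{e:step1} occurs. Consequently
$$
h(4r)\le C(a)m(r)+C\Big(\theta+\frac{\theta^{-d/\alpha}}{\log(1/a)}\Big)h(r).
$$
Neither $M$ nor the last constant $C$ depends on $\theta$ or $a$. Choose first $\theta$ and then $a$ so small that the coefficient of $h(r)$ is at most $1/(2M^2)$. Since $m(r)\le M^2m(4r)$, we get
$$
\frac{h(4r)}{m(4r)}\le C+\frac12\,\frac{h(r)}{m(r)} .
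$$
By \eqref{e:m}, $h(r)/m(r)\le M$ for $r\le\delta(x)\wedge r_0$. Iteration gives $h\le Cm$ on $(0,r_0]$, with $C$ independent of $x$. This proves \eqref{e:hit}.

\smallskip
\emph{Step 4: the remaining claims.} Let $r\le R_0$ and $s=4^{-1/\alpha}r/L$. Then $s\le r_0$ and $T_{Ls}\le r^\alpha/4$. For $t\in\{r^\alpha/2,r^\alpha\}$ and $\delta(w)\ge ar$, \eqref{e:SM}, Lemma \ref{l:interior} and \eqref{e:K} give
$$
p(t,x,w)\ge\E_x[p(t-\sigma_s,Y_{\sigma_s},w);\sigma_s<T_{Ls}]\ge c(a)m(s)K_r(x,w)\ge c(a)h(s)K_r(x,w).
$$
As $h(s)\ge H_x(r)$, this proves \eqref{e:halflower}. Taking $t=r^\alpha$ and integrating over $W_r(x)$, we get $H_x(r)\ge ch(s)$. Since $h(s)\ge h(r)$ and $h(s)\ge H_x(r/2)$, both \eqref{e:exit} and the first part of \eqref{e:doubling} follow. The second part follows from the first and \eqref{e:stay}. Finally, by \eqref{e:long} and \eqref{e:LS}, the left side of \eqref{e:occ} is at most $Cr^\alpha\P_x(Y_{\tau_r}\in F_r)$, and \eqref{e:exit} applies.
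\end{proof}

\section{Preliminary Green function estimates}\label{s:prel}

In this section and the next we assume \textbf{(T)}. For distinct $x,y\in D$ let
$$
r=|x-y|,\qquad U=D\cap B(x,r/L),\qquad V=D\cap B(y,r/2).
$$
By Proposition \ref{p:exist} and \eqref{e:LS},
\begin{equation}\label{e:split}
G(x,y)=\E_x[G(Y_{\tau_U},y);Y_{\tau_U}\in D\setminus V]+\E_x\int_0^{\tau_U}\!\!\int_VJ(Y_t,z)G(z,y)\,dz\,dt=:G_1+G_2 .
\end{equation}
Moreover,
\begin{equation}\label{e:JUV}
J(w,z)\asymp r^{-d-\alpha}\Psi(\delta(w)/r,\delta(z)/r),\qquad w\in U,\ z\in V.
\end{equation}

\begin{lemma}\label{l:one}
$G(x,y)\le C|x-y|^{\alpha-d}H_x(|x-y|)$ for all distinct $x,y\in D$.
\end{lemma}
\begin{proof}
By Proposition \ref{p:exist}, $G_1\le Cr^{\alpha-d}\P_x(\tau_U<\zeta)$ and $\int_VG(z,y)\,dz\le Cr^\alpha$. Since $\Psi(a,b)\le\psi(a)$, \eqref{e:JUV} gives $G_2\le Cr^{-d}\,\E_x\int_0^{\tau_U}\psi(\delta(Y_t)/r)\,dt$. Apply \eqref{e:exit} and \eqref{e:occ} with radius $r/L$, and then \eqref{e:doubling}.
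\end{proof}

\begin{lemma}\label{l:pot}
Let $f:(0,\infty)\to(0,\infty)$ be non-decreasing and doubling. For $x\in D$ and $r\le R_0$ put
$$
I_x^rf:=\int_0^rH_x(s)f(\delta(x)+s)s^{\alpha-1}\,ds .
$$
Then, with constants that depend on $f$ only through its doubling constant,
$$
\E_x\int_0^{\tau_{r/L}}f(\delta(Y_t))\,dt\asymp\int_{D\cap B(x,r/2)}G(x,w)f(\delta(w))\,dw\asymp I_x^rf .
$$
\end{lemma}
\begin{proof}
The first quantity is at most the second. By Lemma \ref{l:one} and $\delta(w)\le\delta(x)+|x-w|$, the second is at most $CI_x^rf$.

Now let $s_j=2^{-j}r/L^2$, $j\ge0$. By \eqref{e:hit}, with probability at least $cH_x(s_j)$ the process reaches $F_{s_j}(x)$ before $\tau_{r/L}$. By \eqref{e:stay}, with conditional probability at least $1/2$ it then stays in $F^*_{s_j}(x)\subset B(x,r/L)$ for a time $c_0(s_j/2)^\alpha$. Using \eqref{e:F} and the bounded overlap of these balls, we get
$$
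\E_x\int_0^{\tau_{r/L}}f(\delta(Y_t))\,dt\ge c\sum_{j\ge0}s_j^\alpha H_x(s_j)f(\delta(x)+s_j)\ge cI_x^rf .
$$
The last inequality holds because $H_x$ is non-increasing and $f$ is non-decreasing and doubling.
\end{proof}

\section{Proof of Theorem \ref{t:Green} and explicit estimates}\label{s:proof}

\subsection{General fat sets}

\begin{proof}[Proof of Theorem \ref{t:Green}]
We use \eqref{e:split}. For $a>0$ let $g(a):=I_y^r\big[\Psi(a/r,\cdot/r)\big]$. The functions $\Psi(a/r,\cdot/r)$ and $g$ are non-decreasing and doubling, with the constant from \textbf{(H2)}. By \eqref{e:JUV} and Lemma \ref{l:pot}, applied first at $y$ and then at $x$,
$$
G_2\asymp r^{-d-\alpha}\,\E_x\int_0^{\tau_U}g(\delta(Y_t))\,dt\asymp r^{-d-\alpha}I_x^rg .
$$
This is the right side of \eqref{e:Green}.

It remains to show that $G_1\le CG_2$. For $z\in D\setminus V$, Lemma \ref{l:one}, symmetry and \eqref{e:doubling} give $G(z,y)\le Cr^{\alpha-d}H_y(r)$. So $G_1\le Cr^{\alpha-d}H_x(r)H_y(r)$ by \eqref{e:exit} and \eqref{e:doubling}. Up to a constant, this is at most the contribution of $s,t\in(r/2,r)$ to the right side of \eqref{e:Green}.
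\end{proof}

\begin{proof}[Proof of Corollary \ref{c:single}]
By scaling let $r=1$. The lower bound in \eqref{e:single} follows by restricting \eqref{e:Green} to $t>b$ and $t/2<s<t$.

For $t\le1$, Lemma \ref{l:pot} with $f=\psi(\cdot/t)$, together with \eqref{e:occ} and \eqref{e:doubling}, gives
\begin{equation}\label{e:self}
\int_0^tH_x(s)\psi(s/t)s^{\alpha-1}\,ds\le Ct^\alpha H_x(t).
\end{equation}
Let $a_x=\delta(x)\wedge\frac12$ and $a_y=\delta(y)\wedge\frac12$, so that $b=a_x\vee a_y$. We have $\Psi(\delta(x)+s,\cdot)\asymp\Psi(a_x\vee s,\cdot)$, and $H_x\asymp1$ on $(0,2a_x]$ by \eqref{e:doubling}. So in \eqref{e:Green} the range $s<a_x$ contributes at most a multiple of the range $a_x<s<2a_x$. The same holds for $t$. Hence
$$
G(x,y)\asymp\int_{a_y}^1\int_{a_x}^1H_x(s)H_y(t)\Psi(s,t)(st)^{\alpha-1}\,ds\,dt .
$$
Where $s\le t$ we have $t\ge b$, and $\Psi(s,t)\asymp\psi(s/t)\Psi(t,t)$ by \eqref{e:four}. By \eqref{e:self}, this part of the integral is at most $C\int_b^1H_x(t)H_y(t)\Psi(t,t)t^{2\alpha-1}dt$. The part where $t\le s$ is symmetric. This proves \eqref{e:single}.

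For the last claim let $g(t)=\int_0^tH_x(s)s^{\alpha+\beta_1-1}ds$. By monotonicity of $H_x$ and \eqref{e:self}, $g(t)\asymp t^{\alpha+\beta_1}H_x(t)$ for $t\le1$. Thus $tg'(t)\ge\eps g(t)$ a.e., for some constant $\eps>0$. It follows that $g(t)\le t^\eps g(1)$, that is, $H_x(t)\le Ct^{\eps-\alpha-\beta_1}H_x(1)$. The same holds for $y$. If $\beta_1\le\beta_2$, the integral in \eqref{e:single} is therefore at most $CH_x(1)H_y(1)$. The range $t>1/2$ gives the reverse inequality.
\end{proof}

\subsection{Identification of the survival probability}
The first step of the next proof is a special case of the equivalence of analytic and probabilistic harmonicity, see \cite{Chen}.

\begin{prop}\label{p:profile}
Suppose that $D$ is unbounded, \eqref{e:four} holds and $0<q<\alpha+\beta_1$. Let $\phi\asymp\delta^q$ be locally Lipschitz in $D$, with $\EE(\phi,v)=0$ for all $v\in\Lip(D)$. Then $H_x(r)\asymp(1\wedge\delta(x)/r)^q$, and $G$ satisfies the estimates of Theorem \ref{t:model}.
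\end{prop}
\begin{proof}
Since $q<\alpha+\beta_1$,
\begin{equation}\label{e:tail}
\int_1^\infty s^{q-\alpha-1}\psi(1/s)\,ds<\infty .
\end{equation}
In particular, the integrals defining $\EE(\phi,v)$ converge absolutely. We first show that, for every bounded open $U\subset D$,
\begin{equation}\label{e:harm}
\phi(x)=\E_x\phi(Y_{\tau_U}),\qquad x\in U.
\end{equation}

Suppose that $\overline U\subset D$. Take $\chi\in\Lip(D)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline U$. The function $g(x):=\int_D(1-\chi(z))\phi(z)J(x,z)\,dz$ is bounded on $U$, and $\EE(\chi\phi,v)=\int_Ugv$ for $v\in\Lip(U)$. By \cite[Theorems 4.3.2 and 4.4.4]{FOT}, $\chi\phi-\E_\cdot[(\chi\phi)(Y_{\tau_U})]$ is the $\EE$-orthogonal projection of $\chi\phi$ onto the extended Dirichlet space of the part of $Y$ in $U$. By \cite[Theorem 1.5.4]{FOT}, it therefore equals $\E_\cdot\int_0^{\tau_U}g(Y_t)\,dt$ a.e.\ in $U$. By \eqref{e:LS} the latter is $\E_\cdot[((1-\chi)\phi)(Y_{\tau_U})]$. So \eqref{e:harm} holds a.e. For every $x\in U$ and $s>0$, the Markov property and absolute continuity now give
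$$
\E_x[\phi(Y_{\tau_U});s<\tau_U]=\E_x[\phi(Y_s);s<\tau_U].
$$
Letting $s\downarrow0$ gives \eqref{e:harm} at $x$.

For general $U$, apply this to $U_k=U\cap\{\delta>1/k\}$. On $\{\tau_{U_k}<\tau_U\}$ we have $\phi(Y_{\tau_{U_k}})\le Ck^{-q}$. The events $\{\tau_{U_k}=\tau_U<\zeta\}$ increase a.s.\ to $\{\tau_U<\zeta\}$, because the path is relatively compact in $D$ on compact subintervals of $[0,\zeta)$. Letting $k\to\infty$ proves \eqref{e:harm}.

By \eqref{e:doubling} it suffices to estimate $H_x(r)$ for $r\ge\delta(x)$. With $U=D\cap B(x,Lr)\setminus F_r(x)$, \eqref{e:harm} and \eqref{e:hit} give
$$
\phi(x)\ge cr^q\,\P_x(\sigma_r<T_{Lr})\ge cr^qH_x(r).
$$
Next take $U=D\cap B(x,r)$. On $D\cap B(x,2r)$ we have $\phi\le Cr^q$. For $w\in U$ and $|z-x|\ge2r$ we have $\phi(z)\le C|z-x|^q$ and, by \eqref{e:four},
$$
J(w,z)\le C|z-x|^{-d-\alpha}\psi(\delta(w)/r)\,\psi(r/|z-x|).
$$
Using \eqref{e:harm}, \eqref{e:LS} and \eqref{e:tail}, and then \eqref{e:exit} and \eqref{e:occ}, we obtain
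$$
\phi(x)\le Cr^q\,\P_x(\tau_r<\zeta)+Cr^{q-\alpha}\,\E_x\int_0^{\tau_r}\psi(\delta(Y_t)/r)\,dt\le Cr^qH_x(r).
$$

Finally, in \eqref{e:single} we now have $H_x(tr)H_y(tr)\asymp t^{-2q}H_x(r)H_y(r)$ for $b\le t\le1$. Since $b\le1/2$, the integral $\int_b^1t^{2(q_*-q)-1}\log^{\beta_4}(1+1/t)\,dt$ is comparable to the last factor in Theorem \ref{t:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
Model sets satisfy \textbf{(H1)} with $\eta=1/2$. Let $\Sigma$ be the unit sphere of $\R^n$, or $\{1\}$ if $D=\R^d_+$. For $x\in D$ with $\delta(x)=s$, put
$$
k(s,t):=\int_\Sigma\int_{\R^{d-n}}J\big(x,(y',t\omega)\big)\,dy'\,d\omega .
$$
By invariance and symmetry of $J$, the function $k$ does not depend on the choice of $x$, is symmetric, and is homogeneous of degree $-n-\alpha$. In polar coordinates,
$$
\Lambda(q)=\int_0^1(1-t^q)(t^{\alpha-n-q}-1)k(1,t)t^{n-1}\,dt .
$$
The integrand in the definition of $\Lambda$ is $O(|y-\mathbf e_d|^{2-d-\alpha})$ near $\mathbf e_d$, and $k(1,t)\asymp\psi(t)$ for $t\le1/2$. Hence $\Lambda$ is finite and continuous on $[(\alpha-n)_+,\alpha+\beta_1)$ and tends to infinity at the right endpoint. It vanishes at the left endpoint. It is strictly increasing, since both factors containing $q$ are non-negative and strictly increasing.

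Let $\phi=\delta^q$ and $v\in\Lip(D)$. Restrict the double integral in $\EE(\phi,v)$ to the symmetric set $\{|\log(\delta(y)/\delta(x))|>\eps\}$. Together with its factor $\frac12$, it then equals
$$
-\int_Dv\,\delta^{q-\alpha}\,dx\ \int_{\{|\log t|>\eps\}}(t^q-1)k(1,t)t^{n-1}\,dt .
$$
On $t>1$ substitute $1/t$ for $t$ and use $k(1,1/t)=t^{n+\alpha}k(1,t)$. The last integral becomes
$$
\int_0^{e^{-\eps}}\big[(t^q-1)+(t^{-q}-1)t^{\alpha-n}\big]k(1,t)t^{n-1}\,dt,
$$
which tends to $\Lambda(q)$ as $\eps\downarrow0$. By dominated convergence the jump part of $\EE(\phi,v)$ equals $-\int_Dv\phi\kappa$. Thus $\EE(\phi,v)=0$, and Proposition \ref{p:profile} applies.
\end{proof}

\section{Heat kernel estimates}\label{s:heat}

In this section we assume \textbf{(H1)}--\textbf{(H4)}, but not \textbf{(T)}. By scaling it suffices to prove \eqref{e:heat} for $r=1\le R_0$. Write
$$
K=K_1,\qquad\langle x\rangle=1+\delta(x),\qquad\ell(x,y)=1+|x-y|,\qquad D':=\{\delta\ge1/(2L)\}.
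$$
Let $K^{*k}$ be the $k$-fold composition of the kernel $K$ on $D$, and let $\Gamma:=K^{*2}$. We control a perturbation series by a convolution inequality, as is done for L\'evy processes in \cite{KS}. Here two jumps need not be dominated by one, but three are dominated by two.

\begin{lemma}\label{l:conv}
We have $K^{*k}\le C^k\Gamma$ for all $k\ge1$, and $\Gamma(x,y)\asymp\int_{D'}K(x,z)K(z,y)\,dz$.
\end{lemma}
\begin{proof}
Integrating over $z\in D\cap B(x,1)$ and using \eqref{e:K}, we get $K\le C\Gamma$, and so $\Gamma\le CK^{*3}$. Both claims will follow once we prove
\begin{equation}\label{e:three}
K^{*3}(x,y)\le C\int_{D'}K(x,z)K(z,y)\,dz .
\end{equation}
For bounded $f\ge0$ on $[1,\infty)$ define
$$
\sA f(u):=\int_1^\infty\psi(u/s)f(u+s)\frac{ds}{s^{1+\alpha}},\qquad\sC f(u):=\int_u^\infty\psi(u/s)f(s)\frac{ds}{s^{1+\alpha}} .
$$
If $f$ is non-decreasing and doubling, then so is $\sA f$, and
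\begin{equation}\label{e:A}
\sA f\asymp f+\sC f,\qquad\int_DK(x,z)f(\langle z\rangle)\,dz\le C\sA f(\langle x\rangle).
\end{equation}
For the first relation split the integral at $s=u$, and use $s\in[1,2]$ to get $\sA f\ge cf$. For the second, note that $K(x,z)\le s^{-d-\alpha}\psi(\langle x\rangle/s)$ and $\langle z\rangle\le\langle x\rangle+s$, where $s=\ell(x,z)$.

Fix $x,y$. Let $R=\ell(x,y)$ and $\Theta(u,v):=\Psi(u/R,v/R)$. A subscript on $\sA$ or $\sC$ indicates the variable of $\Theta$ on which it acts. In every three-step path from $x$ to $y$, some step $(z,w)$ has $\ell(z,w)\ge R/3$. For that step, $K(z,w)\le CR^{-d-\alpha}\Theta(\langle z\rangle,\langle w\rangle)$. Integrating out the other two steps by \eqref{e:A}, we get
\begin{equation}\label{e:three1}
K^{*3}(x,y)\le CR^{-d-\alpha}\big(\sA_1^2+\sA_1\sA_2+\sA_2^2\big)\Theta(\langle x\rangle,\langle y\rangle).
\end{equation}

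For $1\le u\le s\le t$ and any $\rho>0$,
\begin{equation}\label{e:absorb}
\psi(u/s)\Psi(s/\rho,t/\rho)\le C(s/u)^\gamma\,\Psi(u/\rho,t/\rho).
\end{equation}
If $s\le\rho$ this is the first inequality in \textbf{(H4)}. If $s>\rho$ it follows from $\psi(u/s)\le\psi(u/\rho)$. Also, $\int_u^\infty(s/u)^\gamma s^{-1-\alpha}ds\le C$ for $u\ge1$. Thus \eqref{e:absorb} with $\rho=t$ gives
$$
\sC_1^2\Theta(u,v)=\int_u^\infty\Theta(t,v)\int_u^t\psi(u/s)\psi(s/t)\frac{ds}{s^{1+\alpha}}\frac{dt}{t^{1+\alpha}}\le C\,\sC_1\Theta(u,v),
$$
and likewise $\sC_2^2\Theta\le C\,\sC_2\Theta$. Next consider
$$
\sC_1\sC_2\Theta(u,v)=\int_v^\infty\!\!\int_u^\infty\psi(u/s)\psi(v/t)\Theta(s,t)\frac{ds}{s^{1+\alpha}}\frac{dt}{t^{1+\alpha}} .
$$
By \eqref{e:absorb} with $\rho=R$, the part where $s\le t$ is at most $C\,\sC_2\Theta(u,v)$. By symmetry the other part is at most $C\,\sC_1\Theta(u,v)$. Combining these bounds with \eqref{e:A} and \eqref{e:three1},
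\begin{equation}\label{e:three2}
K^{*3}(x,y)\le CR^{-d-\alpha}(\sA_1+\sA_2)\Theta(\langle x\rangle,\langle y\rangle).
\end{equation}

Conversely, let $s=2^j\in[1,R]$. Since $R\le2R_0$, the ball $F_{s/(2L)}(x)$ is defined, and it lies in $D'$. For $z$ in this ball, \eqref{e:F} gives $\ell(x,z)\asymp s$, $\langle z\rangle\asymp\langle x\rangle+s$ and $\ell(z,y)\le2R$. These balls have bounded overlap, so
$$
\int_{D'}K(x,z)K(z,y)\,dz\ge cR^{-d-\alpha}\sum_{s=2^j\in[1,R]}s^{-\alpha}\psi(\langle x\rangle/s)\,\Theta(\langle x\rangle+s,\langle y\rangle).
$$
The sum is at least $c\sA_1\Theta(\langle x\rangle,\langle y\rangle)$. Indeed, $\Theta(\langle x\rangle+s,\langle y\rangle)$ is constant for $s\ge R$, so the last term controls the integral over $s\ge R$. Exchanging $x$ and $y$ gives the same bound with $\sA_2$. With \eqref{e:three2}, this proves \eqref{e:three}.
\end{proof}

The proof also shows that, with $u=\langle x\rangle$, $v=\langle y\rangle$ and $R=\ell(x,y)$,
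\begin{equation}\label{e:explicit}
\Gamma(x,y)\asymp\frac1{R^{d+\alpha}}\int_1^\infty\Big[\psi\Big(\frac us\Big)\Psi\Big(\frac{u+s}R,\frac vR\Big)+\psi\Big(\frac vs\Big)\Psi\Big(\frac uR,\frac{v+s}R\Big)\Big]\frac{ds}{s^{1+\alpha}} .
\end{equation}

\begin{lemma}\label{l:dyson}
$p(t,x,y)\le C\Gamma(x,y)$ for all $t\in[1/4,1]$ and $x,y\in D$.
\end{lemma}
\begin{proof}
Take $\rho=1$ in \eqref{e:Duhamel}. Since $\sJ$ is bounded, iteration gives the norm convergent series
$$
\overline P_t=Q_t+\sum_{k\ge1}\int_{0<t_1<\dots<t_k<t}Q_{t_1}\sJ Q_{t_2-t_1}\cdots\sJ Q_{t-t_k}\,dt_1\cdots dt_k .
$$
By Lemma \ref{l:apriori}(a), $p^{(1)}(s,x,z)\le Ce^{-|x-z|/3}$ for $s\le1$, provided that $s\ge1/4$ or $|x-z|\ge3d/\alpha$. So the kernel of $Q_t$ is at most $CK$, by \eqref{e:K}. Since $P^{(1)}_s$ is sub-Markovian, we also get $\int_Dp^{(1)}(s,x,z)\ell(x,z)^Ndz\le C$ for all $s\le1$ and a.e.\ $x$. By \eqref{e:K} and symmetry, composing $K$ with $Q_s$ on either side therefore gives a kernel bounded by $CK$.

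The kernel of $\sJ$ is at most $CK$ by \textbf{(H2)}. Hence the $k$th term of the series has a kernel bounded by $C^{k}K^{*k}/k!$. By Lemma \ref{l:conv}, $p(t,\cdot,\cdot)\le C\Gamma$ a.e. The bound holds everywhere by lower semicontinuity, since by \eqref{e:K} the function $\Gamma$ changes by a bounded factor when its arguments move a bounded distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
\emph{Lower bound.} By \eqref{e:halflower} and Lemma \ref{l:conv},
$$
p(1,x,y)\ge\int_{D'}p(1/2,x,z)p(1/2,z,y)\,dz\ge cH_x(1)H_y(1)\Gamma(x,y).
$$

\emph{Upper bound.} Let $s=4^{-1/\alpha}/L$, so that $s\le r_0$ and $T_s\le1/4$. We claim that
\begin{equation}\label{e:JK}
J(w,z)\le C\psi(\delta(w))K(x,z),\qquad w\in D\cap B(x,s),\ z\in D\setminus B(x,2).
\end{equation}
Put $\ell=\ell(x,z)\asymp|w-z|$. By monotonicity, $J(w,z)\le C\ell^{-d-\alpha}\Psi(\delta(w)/\ell,\langle z\rangle/\ell)$. If $\delta(w)\ge1$, then \eqref{e:JK} follows from $\delta(w)\le\langle x\rangle$. If $\delta(w)<1$, it follows from the second inequality in \textbf{(H4)} with $\lambda=\delta(w)$, $a=1/\ell$ and $b=1\wedge(\langle z\rangle/\ell)$.

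By \eqref{e:SM} and Lemma \ref{l:dyson}, $p(1/2,x,y)\le C\,\E_x[\Gamma(Y_{T_s},y);T_s<\zeta]$. We use \eqref{e:K} on the event $\{|Y_{T_s}-x|<2\}$, and \eqref{e:LS} with \eqref{e:JK} on its complement. This gives
\begin{align*}
p(1/2,x,y)&\le C\Gamma(x,y)\,\P_x(T_s<\zeta)+CK^{*3}(x,y)\,\E_x\int_0^{\tau_s}\psi(\delta(Y_t))\,dt\\
&\le CH_x(1)\Gamma(x,y),
\end{align*}
by Proposition \ref{p:key} and Lemma \ref{l:conv}. By symmetry, the Chapman--Kolmogorov equation and Lemma \ref{l:conv} once more,
$$
p(1,x,y)\le CH_x(1)H_y(1)K^{*4}(x,y)\le CH_x(1)H_y(1)\Gamma(x,y).
$$
This proves \eqref{e:heat}.

\emph{The ground state.} Let $D$ be bounded. By \eqref{e:heat} the semigroup is compact and has a bounded, strictly positive kernel. So there is a bounded $\varphi>0$ with $\int_Dp(t,x,y)\varphi(y)\,dy=e^{-\lambda_1t}\varphi(x)$ for all $t$ and $x$. A test function supported in $B(A_{R_0}(x),\eta R_0/2)$ shows that $\lambda_1\le CR_0^{-\alpha}$. Let $r\le R_0$ and $A=A_r(x)$. Then $H_A(r)\asymp1$ by \eqref{e:doubling}, and $K_r(x,\cdot)\asymp K_r(A,\cdot)$ by \eqref{e:K}. Hence \eqref{e:heat} gives $p(r^\alpha,x,\cdot)\asymp H_x(r)\,p(r^\alpha,A,\cdot)$. Integrating against $\varphi$, we conclude that $\varphi(x)\asymp H_x(r)\varphi(A)$.
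\end{proof}

\end{document}
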